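\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\gap}{\text{\tt gap}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Directed isoperimetry for the Ising model]{Directed isoperimetry for the Ising model:\\ a sharp threshold for bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a subset of $\{\pm1\}^n$ that is $\epsilon$-far from every increasing set. For the uniform measure, Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky showed that raising a random coordinate of a random point leads out of the set with probability at least $\epsilon/n$. Ding and Mossel asked under what assumptions a polynomial bound of this kind holds for the ferromagnetic Ising model. We prove a bound of $\epsilon/n^a$ on every graph of maximum degree $\Delta$ when $(\Delta-1)\tanh\beta<1$, and show that no polynomial bound holds for this class of graphs when $(\Delta-1)\tanh\beta>1$. The method also allows external fields and unbounded degrees, and covers the entire high-temperature phase of the Curie--Weiss model.
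\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\{\pm1\}^n$ and let $S$ be a set of configurations. If $S$ is not increasing, then one can leave it by changing a single coordinate from $-1$ to $+1$. A \emph{directed isoperimetric inequality} says that such exits are common whenever $S$ is far, in the measure $\mu$, from all increasing sets. For the uniform measure this is a theorem of Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS}. It is the basis of monotonicity testing, and has since been strengthened \cite{KMS} and extended to other product measures \cite{CDJS}. Some assumption on $\mu$ is needed, since testing monotonicity under an arbitrary distribution requires exponentially many queries \cite{HK}.

Ding and Mossel \cite{DM} used the inequality of \cite{GGLRS} to bound the mixing time of the random walk on the cube censored to an increasing set, and they posed two questions. The first, on the order of this mixing time, was recently settled by Chen \cite{Chen}, following work in \cite{FF,CSY}. The second \cite[Question 1.2]{DM} asks under what assumptions the ferromagnetic Ising model satisfies a directed isoperimetric inequality with polynomial loss. They showed that the inequality fails for the Curie--Weiss model at low temperature. We are not aware of any positive result at a fixed nonzero interaction strength, however small.

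In this paper we answer the second question for bounded-degree graphs at every temperature other than the critical one. The threshold is the uniqueness threshold of the regular tree, which Mossel and Sly \cite{MS} identified as the threshold for rapid mixing on this class of graphs.
\bigskip

\noindent{\bf Definitions.} Let $G=(V,E)$ be a graph with $n\ge2$ vertices. Let $J$ be a symmetric nonnegative matrix with $J_{uv}=0$ unless $uv\in E$, and let $H\in\R^V$. The \emph{Ising model} with interactions $J$ and external field $H$ is the probability measure on $\Omega=\{\pm1\}^V$ given by
\begin{equation}\label{eq-gibbs}
\mu(x)\propto\exp\Big(\sum_{uv\in E}J_{uv}x(u)x(v)+\sum_{v\in V}H_vx(v)\Big)\,.
\end{equation}
We order configurations coordinatewise. A pair $(x,y)$ is a \emph{$v$-step}, or simply a \emph{step}, if $x(v)=-1$, $y(v)=+1$, and $x$ agrees with $y$ elsewhere. Following \cite{DM}, for $S\subset\Omega$ we set
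\begin{align*}
\delta(S)&=\frac1n\sum_{\text{steps }(x,y)}\mu(x)\one_{\{x\in S,\ y\notin S\}}\,,\\
\epsilon(S)&=\min\{\mu(S\triangle A): A\text{ is increasing}\}\,.
\end{align*}
The theorem of \cite{GGLRS} states that $\delta(S)\ge\epsilon(S)/n$ for the uniform measure. The question in \cite{DM} is when $\delta(S)\ge(\epsilon(S)/n)^a$ holds for all $S$, with a fixed constant $a$.

Our main result is the following.

\begin{maintheorem}\label{thm-1}
Fix $\Delta\ge3$ and $\beta>0$, and let $H\equiv0$.
\begin{enumerate}
\item[(a)] If $(\Delta-1)\tanh\beta<1$, there is a constant $a=a(\Delta,\beta)\ge 1$ such that, on every graph of maximum degree at most $\Delta$ with all $J_{uv}\le\beta$,
\[\delta(S)\ge\epsilon(S)/n^a\quad\text{for all }S\subset\Omega\,.\]
\item[(b)] If $(\Delta-1)\tanh\beta>1$, there is $c>0$ such that, for all large even $n$, some $n$-vertex graph of maximum degree at most $\Delta$, with $J_{uv}=\beta$ on every edge, admits a set $S$ with $\epsilon(S)\ge1/4$ and $\delta(S)\le\e^{-cn}$.
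\end{enumerate}
\end{maintheorem}

The bound in (a) is linear in $\epsilon(S)$, so it is stronger than the one asked for. It follows from a criterion that does not involve the degrees. Let $s_0=1$, and for $k\ge1$ let
\begin{equation}\label{eq-sk}
s_k=\max_{v_0\in V}\ \sum_{v_1,\dots,v_k}\ \prod_{i=1}^k\tanh J_{v_{i-1}v_i}\,,
\end{equation}
where the sum is over self-avoiding walks $v_0,v_1,\dots,v_k$.

\begin{maintheorem}\label{thm-2}
Suppose that $\sum_uJ_{uv}\le K$ for all $v$, and that $s_k\le M\rho^k$ for all $k\ge 0$, where $0<\rho<1$. There is a constant $a=a(K,M,\rho)$ such that the following hold for all $S\subset\Omega$.
\begin{enumerate}
\item[(i)] For every field $H$, we have $\delta(S)\ge(\epsilon(S)/n)^a$.
\item[(ii)] If $\max_v|H_v|\le K$, then $\delta(S)\ge\epsilon(S)/n^a$.
\item[(iii)] If $K\le1/8$, then $\delta(S)\ge\epsilon(S)/(20n)$ for every field $H$.
\end{enumerate}
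\end{maintheorem}

\noindent{\bf Remark.} For the Curie--Weiss model, $J_{uv}=\beta/n$ and $s_k\le\beta^k$. Theorem~\ref{thm-2} thus applies for all $\beta<1$, complementing the counterexample of \cite{DM} for $\beta>1$. On finite subgraphs of $\Z^d$ it applies when $\tanh\beta$ is less than the reciprocal of the connective constant. Note also that $\delta(S)$ is the rejection probability of the test that samples $x$ from $\mu$ and examines a random coordinate for an exit. So under (ii), monotonicity can be tested with respect to $\mu$ using $O(n^a/\epsilon)$ samples and queries.
\medskip

The proof in \cite{GGLRS} makes a set increasing by sorting one coordinate at a time. This relies on the other coordinates having the same law on both sides of the sorted one, which fails as soon as spins interact. We instead bound the influence of many spins by a sum of single-spin influences, each evaluated at zero field. A similar estimate appears in the lower bound of Ding and Peres \cite{DP} for the mixing time of Glauber dynamics. In \cite{DP} this is a statement about magnetizations, and it comes from the GHS inequality. We need it for the best increasing approximation of an arbitrary function, whose values are averages over sets on which the usual correlation inequalities fail. We therefore prove the two halves of the statement directly, in Corollary~\ref{cor-subadd} and Lemma~\ref{lem-one-site}. We then iterate them along self-avoiding walks, as in the recursion of Weitz \cite{Weitz}. The sums in \eqref{eq-sk} go back to Fisher's bound on correlations \cite{Fisher}.

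\section{Proof of Theorem~\ref{thm-2}}

Here is the plan. Replace $\one_S$ by its least-squares increasing approximation. This moves mass upward, and $\epsilon(S)$ is controlled by the total mass that crosses each coordinate $v$. Mass may cross $v$ for two reasons. Either $S$ has exits in direction $v$, or the two values of the spin at $v$ put different fields on its neighbors, and so lead to different approximations. We show that the second effect is at most a sum over the neighbors $u$ of $\tanh J_{uv}$ times the analogous effect at $u$. After $k$ iterations, what remains is bounded by $s_k$, while the exits met along the way have been multiplied by at most $C^k$. Taking $k$ logarithmic gives a polynomial bound.

For $W\subset V$ write $\Omega_W=\{\pm1\}^W$. A set $B\subset\Omega_W$ is \emph{convex} if $x\le y\le z$ and $x,z\in B$ imply $y\in B$. A set $L\subset B$ is a \emph{lower subset} of $B$ if it contains every point of $B$ that lies below one of its own points. Lower subsets of convex sets are convex, and so are the level sets of an increasing function on a convex set.

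All measures below are strictly positive, but need not be normalized. We write $\nu[f;B]=\sum_{x\in B}\nu(x)f(x)$, and say that $f$ is \emph{$\nu$-heavy on $B$} if
\[\nu[f;L]\ge0\quad\text{for every lower subset $L$ of $B$.}\]
Equivalently, $\nu[f\psi;B]\ge0$ for every nonnegative decreasing function $\psi$ on $B$. A function that is heavy on $B$ is heavy on each lower subset of $B$.

The \emph{regression} of $f$ on $B$ with respect to $\nu$ is the increasing function $g$ on $B$ that minimizes $\nu[(f-g)^2;B]$. The following facts about it are classical (see \cite{BBBB}), and we include their short proofs.

\begin{lemma}\label{lem-regression}
Let $g$ be the regression of $f$ on $B$ with respect to $\nu$.
\begin{enumerate}
\item[(a)] On each level set $B_t=\{g=t\}$, the function $f-t$ is $\nu$-heavy and $\nu[f-t;B_t]=0$. Hence $f-g$ is $\nu$-heavy on $B$.
\item[(b)] If $\psi$ is increasing on $B$ and $f-\psi$ is $\nu$-heavy on each level set of $\psi$, then $g\ge\psi$.
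\item[(c)] If $\nu[f;L]\ge-\xi$ for all lower subsets $L$ of $B$, then $\nu[(-g)^+;B]\le\xi$, and $f+(-g)^+$ is $\nu$-heavy on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L$ is a lower subset of $B_t$, then $g-\tau\one_L$ and $g+\tau\one_{B_t}$ are increasing for small $\tau>0$. The optimality of $g$ gives $\nu[f-t;L]\ge0$ and $\nu[f-t;B_t]\le0$. Since a lower subset of $B$ meets each $B_t$ in a lower subset of $B_t$, this proves (a).

For (b), suppose that $C=\{\psi\ge r\}\cap\{g<r\}$ is nonempty for some $r$. It meets each level set of $\psi$ in a lower subset, so $\nu[f;C]\ge\nu[\psi;C]\ge r\nu(C)$. It meets each level set of $g$ in the complement of a lower subset, so $\nu[f;C]\le\nu[g;C]<r\nu(C)$ by (a). This is a contradiction.

Finally, $\nu[(-g)^+;B]=-\nu[f;\{g<0\}]\le\xi$, and $f+(-g)^+=(f-g)+g^+$. This gives (c).
\end{proof}

We next define the sense in which one measure influences the regression under another. Call $f:B\to\R$ \emph{admissible} if $f(x)-f(y)\le1$ for all $x\le y$ in $B$. This property survives restriction and the addition of constants. For a vector $b\in[0,\infty)^V$, let
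\[D_b(f;B,\nu)=\sum_{u}b_u\sum_{u\text{-steps }(x,y)\in B^2}\nu(y)\,\big(f(x)-f(y)\big)^+\,.\]
If $B_1,B_2,\dots$ are disjoint subsets of $B$, then $\sum_iD_b(f;B_i,\nu)\le D_b(f;B,\nu)$.

Given $\eta\ge0$, we say that a pair $(\nu_1,\nu_2)$ of measures on $\Omega_W$ is \emph{$(\eta,b)$-stable} if
\begin{equation}\label{eq-stable}
\nu_2[f+\eta;B]\ge-D_b(f;B,\nu_2)
\end{equation}
for every convex set $B$ and every admissible $f$ that is $\nu_1$-heavy on $B$. Stability is preserved when either measure is multiplied by a positive constant, and when $\eta$ or $b$ is increased.

Every pair is $(1,0)$-stable. Indeed, if $f$ is heavy on $B$, then below each $y\in B$ there is a point $x\in B$ with $f(x)\ge0$, and admissibility gives $f(y)\ge-1$.

Say that a pair has \emph{distortion at most $R$} if $\max(\nu_2/\nu_1)\le R\min(\nu_2/\nu_1)$. After rescaling one of the measures, this reads $\nu_1\le\nu_2\le R\nu_1$. The next lemma extends \eqref{eq-stable} to functions that are only nearly heavy.

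\begin{lemma}\label{lem-robust}
Let $(\nu_1,\nu_2)$ be $(\eta,b)$-stable, with $\nu_2\le R\nu_1$. Let $f$ be admissible on a convex set $B$, and suppose that $\nu_1[f;L]\ge-\xi$ for all lower subsets $L$ of $B$. Then
\[\nu_2[f+\eta;B]\ge-R\xi-D_b(f;B,\nu_2)\,.\]
\end{lemma}
\begin{proof}
Let $g$ be the regression of $f$ on $B$ with respect to $\nu_1$. By Lemma~\ref{lem-regression}(a), we may apply \eqref{eq-stable} to $f-t$ on each level set $\{g=t\}$. Summing over $t$ gives
\[\nu_2[f+\eta;B]\ge\nu_2[g;B]-D_b(f;B,\nu_2)\,.\]
By Lemma~\ref{lem-regression}(c), $\nu_2[g;B]\ge-R\,\nu_1[(-g)^+;B]\ge-R\xi$.
\end{proof}

It follows that the parameter $\eta$ is subadditive.

\begin{corollary}\label{cor-subadd}
For $1\le i\le m$, let $(\nu_{i-1},\nu_i)$ be $(\eta_i,b^{(i)})$-stable with distortion at most $R_i$. Then $(\nu_0,\nu_m)$ is $\big(\sum_i\eta_i,\ R_1\cdots R_m\sum_ib^{(i)}\big)$-stable.
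\end{corollary}
\begin{proof}
Suppose that $(\nu_0,\nu_{i-1})$ is $(\eta,b)$-stable, and rescale so that $\nu_{i-1}\le\nu_i\le R_i\nu_{i-1}$. Let $f$ be admissible and $\nu_0$-heavy on a convex set $B$. For each lower subset $L$ of $B$,
\[\nu_{i-1}[f+\eta;L]\ge-D_b(f;L,\nu_{i-1})\ge-D_b(f;B,\nu_i)\,.\]
Lemma~\ref{lem-robust}, applied to $f+\eta$, shows that $(\nu_0,\nu_i)$ is $(\eta+\eta_i,R_ib+b^{(i)})$-stable. Now use induction on $i$.
\end{proof}

We turn to the effect of a single spin. Fix $w\in W$, and write points of $\Omega_W$ as $(x,\pm)$ with $x\in\Omega_{W\setminus\{w\}}$. The \emph{halves at $w$} of a measure, a function and a set are
\[\nu_\pm(x)=\nu(x,\pm)\,,\qquad f_\pm(x)=f(x,\pm)\,,\qquad B_\pm=\{x:(x,\pm)\in B\}\,.\]
Let $B$ be convex and put $O=B_-\cap B_+$. The sets $B_-$, $B_+$ and $O$ are convex. Moreover,
\begin{equation}\label{eq-overlap}
x\in B_-\,,\quad y\in B_+\,,\quad x\le y\qquad\Longrightarrow\qquad x,y\in O\,,
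\end{equation}
because $(x,+)$ and $(y,-)$ lie between $(x,-)$ and $(y,+)$. Thus $O$ is a lower subset of $B_-$, and $B_+\setminus O$ is a lower subset of $B_+$. Also, both $B_-\times\{-\}$ and $(B_+\setminus O)\times\{+\}$ are lower subsets of $B$. Hence, if $f$ is $\nu$-heavy on $B$, then
\begin{equation}\label{eq-halves-heavy}
f_-\text{ is $\nu_-$-heavy on }B_-\,,\qquad f_+\text{ is $\nu_+$-heavy on }B_+\setminus O\,.
\end{equation}

\begin{lemma}\label{lem-cross}
Suppose that the halves $(\nu_-,\nu_+)$ of $\nu$ at $w$ are $(s,b)$-stable with distortion at most $R$, and put $b'=b+R\one_w$. Let $C\subset\Omega_{W\setminus\{w\}}$ be convex, and let $f$ be admissible on $C\times\{\pm\}$. If $f_-$ is $\nu_-$-heavy on $C$, then
\[\nu_+[f_++s;C]\ge-D_{b'}(f;C\times\{\pm\},\nu)\,.\]
\end{lemma}
\begin{proof}
Let $\tilde\nu$ be a multiple of $\nu_-$ with $\tilde\nu\le\nu_+\le R\tilde\nu$, and let $\xi=\nu_+[(f_--f_+)^+;C]$. For each lower subset $L$ of $C$,
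\[\tilde\nu[f_+;L]\ge\tilde\nu[f_-;L]-\tilde\nu[(f_--f_+)^+;L]\ge-\xi\,.\]
By Lemma~\ref{lem-robust}, $\nu_+[f_++s;C]\ge-R\xi-D_b(f_+;C,\nu_+)$. The term $R\xi$ is accounted for by the $w$-steps in $D_{b'}(f;C\times\{\pm\},\nu)$, and the last term by the steps inside $C\times\{+\}$.
\end{proof}

The next lemma is the main step. Moving the field at an isolated spin from $h-j$ to $h+j$ changes the probability of a plus by at most $\tanh j$, with equality at $h=0$. We show that the same constant works for every function on every convex set.

\begin{lemma}\label{lem-one-site}
Let $\nu$, $w$, $s$ and $b'$ be as in Lemma~\ref{lem-cross}. Let $j>0$ and $\lambda=\e^{-4j}$, and let $\nu'$ be the measure whose halves at $w$ are $\nu_-$ and $\lambda\nu_+$. Then $(\nu',\nu)$ is $(s\tanh j,\ 4j\,b')$-stable.
\end{lemma}
\begin{proof}
Put $\eta=s\tanh j$, and let $f$ be admissible and $\nu'$-heavy on a convex set $B$. We may assume that $f-\tau$ is $\nu'$-heavy on $B$ for some $\tau>0$, since we can add $\tau$ to $f$ and let $\tau\to0$ at the end. We will construct a positive increasing function $Z$ on $B$, and then test the heaviness of $f$ against $1+\eta/Z$.

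Let $X$ be the regression of $f_-$ on $B_-$ with respect to $\nu_-$. By \eqref{eq-halves-heavy} and Lemma~\ref{lem-regression}(b), we have $X\ge\tau$. The set $O_t=O\cap\{X=t\}$ is a lower subset of $\{X=t\}$, so it is convex and $f_--t$ is $\nu_-$-heavy on it. Applying Lemma~\ref{lem-cross} to $f-t$, we find that for every lower subset $L$ of $O_t$,
\[\nu_+[f_++s-t;L]\ge-D_{b'}(f;O_t\times\{\pm\},\nu)\,.\]
We now use Lemma~\ref{lem-regression}(c) on each $O_t$. This yields a function $\tilde f\ge f_+$ on $B_+$, equal to $f_+$ off $O$, such that $\tilde f+s-t$ is $\nu_+$-heavy on $O_t$ for every $t$, and
\begin{equation}\label{eq-xi}
\xi:=\nu_+[\tilde f-f_+;B_+]\le D_{b'}(f;B,\nu)\,.
\end{equation}

Define $\psi$ on $B_+$ by $\psi=X$ on $O$ and $\psi=\tau$ on $B_+\setminus O$. This function is increasing, because $X\ge\tau$ and $B_+\setminus O$ is a lower subset of $B_+$. The function $\tilde f+s-\psi$ is $\nu_+$-heavy on each $O_t$, and also on $B_+\setminus O$ by \eqref{eq-halves-heavy}. It is therefore heavy on each level set of $\psi$. Let $Y$ be the regression of $\tilde f+s$ on $B_+$ with respect to $\nu_+$. Lemma~\ref{lem-regression}(b) gives $Y\ge\psi$. In view of \eqref{eq-overlap}, the function $Z$ with halves $Z_-=X$ and $Z_+=Y$ is positive and increasing on $B$.

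Since $f$ is $\nu'$-heavy and $1+\eta/Z$ is positive and decreasing,
\begin{equation}\label{eq-test}
0\le\nu_-\big[f_-(1+\eta/X);B_-\big]+\lambda\,\nu_+\big[f_+(1+\eta/Y);B_+\big]\,.
\end{equation}
By Lemma~\ref{lem-regression}(a), a function and its regression have the same sum over each level set of the regression. So the first term in \eqref{eq-test} equals
\[\nu_-[X+\eta;B_-]=\nu_-[f_-+\eta;B_-]\,.\]
For the second term, use the same fact together with $1+\eta/Y\ge1$ and Claim~\ref{claim-calculus} below:
\begin{align*}
\lambda\,\nu_+\big[f_+(1+\eta/Y);B_+\big]
&\le\lambda\,\nu_+\big[\tilde f\,(1+\eta/Y);B_+\big]-\lambda\xi\\
&=\lambda\,\nu_+\big[(Y-s)(1+\eta/Y);B_+\big]-\lambda\xi\\
&\le\nu_+[Y-s+\eta;B_+]-\lambda\xi\\
&=\nu_+[f_++\eta;B_+]+(1-\lambda)\xi\,.
\end{align*}
Thus $\nu[f+\eta;B]\ge-(1-\lambda)\xi$. The lemma follows from \eqref{eq-xi} and $1-\lambda\le4j$.
\end{proof}

\begin{claim}\label{claim-calculus}
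Let $j>0$, $s\ge0$, $\lambda=\e^{-4j}$ and $\eta=s\tanh j$. Then for all $y>0$,
\[\lambda(y-s)(1+\eta/y)\le y-s+\eta\,.\]
\end{claim}
\begin{proof}
With $\theta=\tanh j$, we have $1-\lambda=4\theta/(1+\theta)^2$. Since $(y-s)(y+\eta)\ge-(s+\eta)^2/4$,
\begin{align*}
y(y-s+\eta)-\lambda(y-s)(y+\eta)&=(1-\lambda)(y-s)(y+\eta)+s\eta\\
&\ge s\eta-\tfrac14(1-\lambda)(s+\eta)^2=0\,.\qedhere
\end{align*}
\end{proof}

The Ising model enters only now. From here on, let $R=\e^{4K}$. For $W\subset V$ and $h\in\R^W$, let $\nu_W^h$ be the Ising measure \eqref{eq-gibbs} on the subgraph induced by $W$, with field $h$. Its halves at $w$ are proportional to the Ising measures on $W\setminus\{w\}$ with fields $h_u-J_{wu}$ and $h_u+J_{wu}$, so they have distortion at most $R$.

Let $s_k(w,W)$ be the sum in \eqref{eq-sk}, taken over the self-avoiding walks in $W$ that start at $w$, and let $s_0(w,W)=1$. Define $V\times V$ matrices by
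\begin{equation}\label{eq-Ck}
C_0=0\,,\qquad C_{k+1}=4RJ\,(C_k+RI)\,.
\end{equation}

\begin{lemma}\label{lem-recursion}
For all $k\ge0$, $W\subset V$, $w\in W$ and $h\in\R^W$, the halves of $\nu_W^h$ at $w$ are $\big(s_k(w,W),C_k(w,\cdot)\big)$-stable.
\end{lemma}
\begin{proof}
The case $k=0$ holds because every pair is $(1,0)$-stable. Assume the statement for $k$. Let $W'=W\setminus\{w\}$, and list the vertices $u\in W'$ with $J_{wu}>0$ as $u_1,\dots,u_m$. If $m=0$, the two halves are proportional, and hence $(0,0)$-stable.

Otherwise, for $0\le i\le m$, let $\pi_i$ be the Ising measure on $W'$ with field $h_u+J_{wu}$ at $u\in\{u_1,\dots,u_i\}$ and field $h_u-J_{wu}$ at all other $u$. Then $\pi_0$ and $\pi_m$ are proportional to the two halves of $\nu_W^h$ at $w$. Write $j_i=J_{wu_i}$. Up to a constant, $\pi_{i-1}$ is obtained from $\pi_i$ by multiplying its plus half at $u_i$ by $\e^{-4j_i}$. By the induction hypothesis for $\pi_i$ at $u_i$, and by Lemma~\ref{lem-one-site}, the pair $(\pi_{i-1},\pi_i)$ is
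\[\Big(s_k(u_i,W')\tanh j_i\,,\ 4j_i\,(C_k+RI)(u_i,\cdot)\Big)\text{-stable}\,.\]
Its distortion is $\e^{4j_i}$, and $\prod_i\e^{4j_i}\le R$. Since $\sum_is_k(u_i,W')\tanh j_i=s_{k+1}(w,W)$, Corollary~\ref{cor-subadd} and \eqref{eq-Ck} give the statement for $k+1$.
\end{proof}

By \eqref{eq-Ck}, we have $C_k+RI=R\sum_{i=0}^k(4RJ)^i$. As $J$ is symmetric, every column sum of this matrix is at most
\begin{equation}\label{eq-Lambda}
\Lambda_k:=R\sum_{i=0}^k(4RK)^i\le R\,(1+4RK)^k\,.
\end{equation}
We can now bound the distance from a function to its regression.

\begin{lemma}\label{lem-distance}
Let $F$ be admissible on $\Omega$, and let $g$ be its regression on $\Omega$ with respect to $\mu$. Let $N$ be the sum of $\mu(y)$ over all steps $(x,y)$ with $g(x)=g(y)$. Then for every $k\ge0$,
\[\E_\mu|F-g|\le2s_kN+2\Lambda_k\sum_{\text{\rm steps }(x,y)}\mu(y)\big(F(x)-F(y)\big)^+\,.\]
\end{lemma}
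\begin{proof}
By Lemma~\ref{lem-regression}(a), the function $F-g$ is $\mu$-heavy and has mean zero. Hence $\E_\mu[(F-g)\psi]\le0$ for every increasing $\psi$. Let $|x|$ be the number of plus spins in $x$. The function $\psi(x)=|x|+\one_{\{F(x)>g(x)\}}$ is increasing, and therefore
\begin{equation}\label{eq-flux}
\tfrac12\E_\mu|F-g|=\E_\mu(F-g)^+\le\sum_{v\in V}\mu\big[g-F;\{x(v)=+1\}\big]\,.
\end{equation}

Fix $v$ and a level set $B=\{g=t\}$, and take halves at $v$. The function $f=F-t$ is $\mu$-heavy on $B$. By \eqref{eq-halves-heavy}, $f_-$ is $\mu_-$-heavy on the lower subset $O$ of $B_-$, and $\mu_+[f_+;B_+\setminus O]\ge0$. Lemmas~\ref{lem-cross} and~\ref{lem-recursion} then give
\[\mu_+[-f_+;B_+]\le\mu_+[-f_+;O]\le s_k\,\mu_+(O)+D_{b'}(F;B,\mu)\,,\]
where $b'=(C_k+RI)(v,\cdot)$. Sum this over all level sets and all $v$. The left side becomes the right side of \eqref{eq-flux}, and the terms $\mu_+(O)$ add up to $N$. The bound $\Lambda_k$ on the column sums finishes the proof.
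\end{proof}

It remains to choose $F$ and $k$. Let $\delta^+(S)$ be defined like $\delta(S)$, but with weight $\mu(y)$ in place of $\mu(x)$. Replacing $H$ by $-H$ and $S$ by $\{x:-x\notin S\}$ preserves $\epsilon$ and exchanges $\delta$ with $\delta^+$. It therefore suffices to prove Theorem~\ref{thm-2} for $\delta^+$. We may assume that $\epsilon=\epsilon(S)>0$.

First take $F=\one_S$. The sets $\{g>t\}$ are increasing, so
\[\epsilon\le\int_0^1\mu\big(S\triangle\{g>t\}\big)\,dt\le\E_\mu|F-g|\,.\]
Since $N\le n$, Lemma~\ref{lem-distance} gives
\begin{equation}\label{eq-master}
\epsilon\le2ns_k+2n\Lambda_k\,\delta^+(S)\,.
\end{equation}
Let $k$ be the least nonnegative integer with $M\rho^k\le\epsilon/(4n)$. Then $\delta^+(S)\ge\epsilon/(4n\Lambda_k)$. By \eqref{eq-Lambda}, $\Lambda_k$ is at most a constant times a fixed power of $n/\epsilon$. Since $n/\epsilon\ge2$, the constants can be absorbed into the exponent, and (i) follows.

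For (iii), take $k=n$ in \eqref{eq-master}. We have $s_n=0$, and for $K\le1/8$,
\[\Lambda_n\le\frac{\e^{1/2}}{1-\e^{1/2}/2}<10\,.\]

For (ii), take $F(x)=\one_S(x)+|x|/(2n)$. This function is admissible, and along each step $(F(x)-F(y))^+\le\one_{\{x\in S,\,y\notin S\}}$. Put $r=\E_\mu|F-g|$. Since $\{F>t\}=S$ for $\frac12\le t<1$, integrating over these $t$ gives $\epsilon\le2r$.

Along every step, $F$ changes by at least $1/(2n)$ in absolute value. So if $(x,y)$ is a step with $g(x)=g(y)$, then
\[1\le2n\big(|F(x)-g(x)|+|F(y)-g(y)|\big)\,.\]
The bound on $H$ gives $\mu(y)\le R\mu(x)$, and each configuration belongs to $n$ steps. Hence $N\le2n^2Rr$. Let $k$ be the least nonnegative integer with $M\rho^k\le1/(8n^2R)$. Lemma~\ref{lem-distance} yields $r\le r/2+2n\Lambda_k\delta^+(S)$, whence $\delta^+(S)\ge\epsilon/(8n\Lambda_k)$. Now $k=O(\log n)$, so $8n\Lambda_k\le n^a$ for a suitable $a=a(K,M,\rho)$. \qed

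\section{Proof of Theorem~\ref{thm-1}}

Write $\theta=\tanh\beta$. In the setting of part (a), we have $\sum_uJ_{uv}\le\Delta\beta$, and for $k\ge1$,
\[s_k\le\Delta(\Delta-1)^{k-1}\theta^k\le\tfrac32\big((\Delta-1)\theta\big)^k\,.\]
So part (a) follows from Theorem~\ref{thm-2}(ii).

For part (b) we use a bottleneck in the magnetization, as in the Curie--Weiss example of \cite{DM}. Such bottlenecks are known for random regular graphs \cite{GM,DeM}. We only need one graph for each $n$, and for this a first moment computation is enough.

\begin{lemma}\label{lem-bottleneck}
If $(\Delta-1)\theta>1$, there is $c>0$ such that for all large even $n$, some simple $n$-vertex graph of maximum degree at most $\Delta$ satisfies $\mu\big(\sum_vx(v)=0\big)\le\e^{-cn}$. Here $J_{uv}=\beta$ on every edge and $H\equiv0$.
\end{lemma}
\begin{proof}
Attach $\Delta$ half-edges to each of $n$ vertices and pair them uniformly at random. Let $\mathcal Z$ be the partition function of the resulting multigraph, and let $\mathcal Z_0$ be the contribution of the configurations with $\sum_vx(v)=0$.

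The empirical distribution of the spins at the two ends of an oriented edge has the form
\[\omega_{m,t}(i,i')=\tfrac14\big(1+m(i+i')+t\,ii'\big)\,,\qquad i,i'\in\{\pm1\}\,,\]
where $m$ is the average spin. Let $\bar\omega_m$ be its marginal, and let $\mathcal H$ denote entropy. By Stirling's formula, each of the $O(n^2)$ attainable pairs $(m,t)$ contributes $\exp(n\varphi(m,t)+O(\log n))$ to $\E\mathcal Z$, where
\[\varphi(m,t)=\tfrac\Delta2\big(\mathcal H(\omega_{m,t})+\beta t\big)-(\Delta-1)\mathcal H(\bar\omega_m)\,.\]
The function $\varphi(0,t)$ is maximized at $t=\theta$. Expanding around $m=0$,
\begin{align*}
\mathcal H(\bar\omega_m)&=\log2-\frac{m^2}2+O(m^4)\,,\\
\mathcal H(\omega_{m,\theta})&=\mathcal H(\omega_{0,\theta})-\frac{m^2}{1+\theta}+O(m^4)\,.
\end{align*}
Therefore
\[\varphi(m,\theta)-\varphi(0,\theta)=\frac{(\Delta-1)\theta-1}{2(1+\theta)}\,m^2+O(m^4)\,,\]
which is positive for small $m\neq0$. Fix such an $m$. Some attainable pair lies within $O(1/n)$ of $(m,\theta)$, so there is $c>0$ with $\E\mathcal Z_0\le\e^{-4cn}\,\E\mathcal Z$ for large $n$.

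It remains to remove loops and multiple edges. Expose the pairs one at a time, and call a pair \emph{bad} if it forms a loop or repeats an earlier edge. Put $\gamma=c/(2\beta)$. In all but the last $\gamma n$ steps, the conditional probability of a bad pair is at most $\Delta^2/(\gamma n)$. So the event $\mathcal G$ that there are at most $2\gamma n$ bad pairs satisfies, for large $n$,
\[\P(\mathcal G^c)\le2^{\Delta n}\big(\Delta^2/(\gamma n)\big)^{\gamma n}\,.\]
Since $1\le\mathcal Z\le\e^{O(n)}$, it follows that $\E[\mathcal Z;\mathcal G]\ge\frac12\E\mathcal Z$ for large $n$. Hence some multigraph in $\mathcal G$ has $\mathcal Z_0/\mathcal Z\le2\e^{-4cn}$. Deleting its bad pairs multiplies this ratio by at most $\e^{4\beta\gamma n}=\e^{2cn}$, and leaves a simple graph with the required property.
\end{proof}

If $S$ is decreasing and $A$ is increasing, the FKG inequality \cite{FKG} gives
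\[\mu(S\triangle A)=\mu(S\cap A^c)+\mu(S^c\cap A)\ge\mu(S)\mu(A^c)+\mu(S^c)\mu(A)\,.\]
Consequently,
\begin{equation}\label{eq-decreasing}
\epsilon(S)\ge\min\{\mu(S),\mu(S^c)\}\quad\text{for every decreasing }S\,.
\end{equation}
On the graph of Lemma~\ref{lem-bottleneck}, take $S=\{x:\sum_vx(v)\le0\}$. By spin-flip symmetry and \eqref{eq-decreasing}, $\epsilon(S)\ge(1-\e^{-cn})/2\ge1/4$ for large $n$. Every step that leaves $S$ starts at a configuration with $\sum_vx(v)=0$, so $\delta(S)\le\e^{-cn}$. This proves part (b). \qed

\begin{remark*}
The linear inequality has a necessary condition on every graph. Let $H\equiv0$ and $\sum_uJ_{uv}\le K$, and suppose that $\delta(S)\ge\epsilon(S)/T$ for all $S$. For the discrete-time Glauber dynamics, the stationary flow out of a decreasing set $S$ is at least $\delta(S)/(1+\e^{2K})$. By \eqref{eq-decreasing}, monotone sets have bottleneck ratio at least $1/(T(1+\e^{2K}))$. As in \cite{DP}, we use the fact that the second eigenvalue has an increasing eigenfunction \cite[Lemma 3]{Nacu}. The proof of Cheeger's inequality \cite[Theorem 13.14]{LPW} involves only the level sets of this eigenfunction, so the spectral gap satisfies
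\[\gap\ge\frac1{2T^2(1+\e^{2K})^2}\,.\]
\end{remark*}

\begin{remark*}
Theorem~\ref{thm-2} also holds for interactions of both signs, with $K$ bounding $\sum_u|J_{uv}|$ and with $\tanh(J_{uv}^+)$ in \eqref{eq-sk}. Indeed, if $J_{wu_i}<0$ in the proof of Lemma~\ref{lem-recursion}, then $\pi_i/\pi_{i-1}$ is decreasing, so $(\pi_{i-1},\pi_i)$ is $(0,0)$-stable. The rest of the proof is unchanged, with $|J|$ in place of $J$ in \eqref{eq-Ck}.
\end{remark*}

\begin{remark*}
We have not decided the critical case $(\Delta-1)\tanh\beta=1$, and we do not know whether $a=1$ is possible, up to a constant factor, throughout the range of Theorem~\ref{thm-1}(a). On a specific family of graphs the threshold may be higher than the one given by \eqref{eq-sk}. We expect a polynomial bound on $\Z^d$ for all $\beta<\beta_c$, but our argument does not reach that far.
\end{remark*}

\end{document}
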